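# Partial duality in all dimensions: genus change and topological rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chmutov and Vignes-Tourneret defined partial duality for hypermaps and computed the resulting change of genus. They proposed an extension to edge-coloured graphs of any dimension $D$, and asked whether it preserves manifolds and how it affects homology. We extend the genus-change formula to every dimension. For $D\ge3$ we show that a partial dual of a manifold need not be a manifold. When it is one, it has the same face numbers, the same homology and the same homotopy $(D-2)$-type. In dimension three we determine exactly which pairs of manifolds are partial duals.

## 1. Introduction

Let $D\ge2$ and $C=\{1,\dots,D\}$. A *coloured graph* $\Gamma$ is a finite connected graph with edges coloured by $\{0\}\cup C$, such that each vertex meets exactly one edge of each colour. Colour $a$ defines an involution $\tau_a$ of the vertices. An *$A$-residue* is a component of the spanning subgraph with colours in $A$.

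Take one $D$-simplex for each vertex, and glue facets as the edges prescribe. This gives a pseudomanifold $|\Gamma|$ whose $(D-k)$-simplices correspond to the residues with $k$ colours. We call $\Gamma$ a *manifold gem* if $|\Gamma|$ is a PL manifold. Equivalently, every residue with $k$ colours, $1\le k\le D$, represents $S^{k-1}$. Every closed connected PL manifold has such a gem, and it is orientable exactly when the gem is bipartite [FGG].

Let $S$ be the vertex set of a union of $C$-residues, and let $\pi$ be a permutation of $C$. The *partial dual* $\Gamma'=\Gamma^{S,\pi}$ of [CV, §2.4] is the same graph, recoloured by
$$\tau'_0=\tau_0,\qquad \tau'_i=\tau_{\pi i}\text{ on }S,\qquad \tau'_i=\tau_i\text{ on }S^c .$$
For $D=2$ this is partial duality of hypermaps.

The higher-dimensional genus is the *Gurau degree* $\omega(\Gamma)$, half the sum of the Euler genera of the $D!/2$ regular embeddings of $\Gamma$ (see [CCG]). If $\Gamma$ has $2p$ vertices and $B$ bicoloured cycles, then
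$$\omega(\Gamma)=\tfrac{(D-1)!}{2}\Big(D+\tbinom D2p-B\Big).\tag{1}$$
For $D=2$ it is half the Euler genus of $|\Gamma|$.

### Previous results

The genus change for $D=2$ was computed in [CV, §3], and simplified for ribbon graphs in [Ch]. Liu and Chen [LC], extending Gross, Mansour and Tucker [GMT], proved for hypermaps that
$$\gamma(H^A)=\gamma(A)+\gamma(A^c)+2\big(c(H)-c(A)-c(A^c)+v(H)\big).$$
Here $\gamma$ is Euler genus, $c$ counts components and $v$ counts vertices. Other recent work, such as [XY, HM], also concerns $D=2$.

For higher $D$, [CV, §§2.4 and 4] ask whether a partial dual of a manifold is a manifold, and how partial duality affects homology. I know of no earlier answer to either question.

### New results

For $I,J\subseteq C$, let $\Gamma(I,J)$ be the spanning subgraph consisting of all $0$-edges, the edges in $S$ with colours in $I$, and the edges in $S^c$ with colours in $J$. Let $f(I,J)$ be its number of components. Put $I^*=I\cup\pi I$ and
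$$\begin{aligned}\beta(I)&=f(\pi I,I)-f(I^*,I)-f(\pi I,I^*)+f(I^*,I^*),\\ \beta'(I)&=f(I,I)-f(I^*,I)-f(I,\pi^{-1}I^*)+f(I^*,\pi^{-1}I^*).\end{aligned}\tag{2}$$
Each expression is the cycle rank of a bipartite incidence graph: the first term counts edges, the middle two count vertices, and the last counts components.

An *arc* of $\pi$ is a set $\{i,\pi i,\dots,\pi^{m-1}i\}$, where $m\ge1$ is less than the length of the cycle containing $i$.

**Theorem 1 (genus change).** For every $D\ge2$, every coloured graph $\Gamma$, and all $S,\pi$,
$$\omega(\Gamma')-\omega(\Gamma)=\frac{(D-1)!}{2}\sum_{\text{arcs }I}\big(\beta'(I)-\beta(I)\big).$$

For $D=2$ this is a variant of the known formulas, and the change can have either sign. In higher dimensions manifolds behave differently.

**Theorem 2 (monotonicity).** Let $D\ge3$ and let $\Gamma$ be a manifold gem.

1. We have $\omega(\Gamma')\ge\omega(\Gamma)$.
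2. If $\Gamma'$ is a manifold gem, then $|\Gamma|$ and $|\Gamma'|$ have the same number of simplices in each dimension. In particular $\omega(\Gamma')=\omega(\Gamma)$.
3. If $D=3$, equality of these face numbers is also sufficient for $\Gamma'$ to be a manifold gem.

The main result is the following.

**Theorem 3 (rigidity).** Let $D\ge3$, and let $\Gamma$ and $\Gamma'=\Gamma^{S,\pi}$ be manifold gems representing $M$ and $M'$. There are a finite complex $T$ and $(D-1)$-connected maps
$$M\longleftarrow T\longrightarrow M'.$$
Moreover:

1. $\pi_k(M)\cong\pi_k(M')$ for $k\le D-2$, and $H_k(M;\mathbb Z)\cong H_k(M';\mathbb Z)$ for **all** $k$.
2. $M$ and $M'$ become homotopy equivalent after the same sufficiently large number of points is removed from each.
3. If $\pi$ has odd order, then $M$ and $M'$ are homotopy equivalent.

**Theorem 4 (dimension three).** Closed connected 3-manifolds $M,M'$ are represented by a pair of partially dual gems if and only if either $M\cong M'$, or
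$$M\cong M_1\#M_2,\qquad M'\cong M_1\#\overline{M_2}$$
for some oriented $M_1,M_2$. The bar denotes reversal of orientation. If $\pi$ is even, then $M\cong M'$.

Section 7 gives examples for every $D\ge3$. Every $\pi\ne\mathrm{id}$ can turn a sphere into a non-manifold, which answers the first question of [CV] negatively. Every odd permutation can reverse the orientation of a connected summand, so Theorem 3(3) does not extend to all $\pi$. No homeomorphism classification is claimed for $D\ge4$.

## 2. Two lemmas

We write $I+i$ for $I\cup\{i\}$. The $(I+0)$-residues of $\Gamma$ are the components of $\Gamma(I,I)$. Those of $\Gamma'$ are the components of $\Gamma(\pi I,I)$. Since $\Gamma=(\Gamma')^{S,\pi^{-1}}$, the two graphs play symmetric roles.

A manifold gem is the 1-skeleton of the dual cell decomposition of its manifold. The $k$-cells of this decomposition correspond to residues with $k\le D$ colours, which we call *proper* residues. In particular, the fundamental group of the manifold is that of the graph modulo the bicoloured cycles.

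**Lemma 5.** Let $D\ge3$ and let $\Gamma$ be a manifold gem representing $M$. Every bicoloured cycle of $\Gamma'$ is null-homotopic in $M$. If $\Gamma'$ is also a manifold gem, the identity of the underlying graph induces $\pi_1(M)\cong\pi_1(M')$.

*Proof.* A bicoloured cycle of $\Gamma'$ avoiding colour $0$ is bicoloured in $\Gamma$. A $\{0,i\}$-cycle of $\Gamma'$ lies in a $\{0,i,\pi i\}$-residue of $\Gamma$. This residue is proper because $D\ge3$, so it lies in a closed cell. The last assertion follows by symmetry. ∎

Now let $\Gamma$ be a manifold gem, or its lift to the universal cover of the manifold. Fix a field. Let $Z(I,J)$ be the space of cellular 1-cocycles that vanish on every edge of $\Gamma(I,J)$.

**Lemma 6 (splitting).** With $K=I\cup J$, we have $Z(I,J)=Z(I,K)+Z(K,J)$.

*Proof.* The inclusion $\supseteq$ is clear. Given $c\in Z(I,J)$, let $c_S$ equal $c$ on edges inside $S$ and zero elsewhere.

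The cochain $c_S$ sums to zero around every bicoloured cycle with colours in $K+0$. Indeed, a cycle avoiding colour $0$ lies in $S$ or in $S^c$. On a $\{0,i\}$-cycle we have $c_S=0$ if $i\in I$, and $c_S=c$ if $i\in J$.

Hence some global cocycle $u$ agrees with $c_S$ on $\Gamma(K,K)$. If $K=C$, take $u=c_S$. Otherwise the components of $\Gamma(K,K)$ are the 1-skeleta of disjoint closed cells. Then $c_S=dh$ on $\Gamma(K,K)$ for some function $h$ on the vertices, and we take $u=dh$.

In both cases $u\in Z(I,K)$ and $c-u\in Z(K,J)$. ∎

## 3. Proofs of Theorems 1 and 2

Let $n$ be the order of $\pi$. For any numerical function $g$ of pairs $(I,J)$, define $\beta_g,\beta'_g$ by (2) with $g$ in place of $f$, and put
$$\delta_g(I)=\sum_{t=0}^{n-1}\big(g(\pi^tI,\pi^tI)-g(\pi^{t+1}I,\pi^tI)\big).$$
Thus $\delta_g(I)=0$ if $\pi I=I$. By (2),
$$\begin{aligned}\beta'_g(I)-\beta_g(I)={}&[g(I,I)-g(\pi I,I)]-[g(I^*,I^*)-g(I^*,\pi^{-1}I^*)]\\&+[g(\pi I,I^*)-g(I,\pi^{-1}I^*)].\end{aligned}$$
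Replace $I$ by $\pi^tI$ and sum over $t$. The last bracket sums to zero, so
$$\delta_g(I)-\delta_g(I^*)=\sum_{t=0}^{n-1}\big(\beta'_g(\pi^tI)-\beta_g(\pi^tI)\big).\tag{3}$$

*Proof of Theorem 1.* The bicoloured cycles avoiding colour $0$ are the same in both graphs. So (1) gives
$$\omega(\Gamma')-\omega(\Gamma)=\tfrac{(D-1)!}2\sum_{i\in C}\big(f(\{i\},\{i\})-f(\{\pi i\},\{i\})\big).\tag{4}$$
Fix a cycle of $\pi$ of length $\ell$ and an element $i$ of it. Put $I_m=\{i,\dots,\pi^{m-1}i\}$. This cycle contributes $(\ell/n)\delta_f(I_1)$ to the sum in (4).

We have $I_m^*=I_{m+1}$ and $\delta_f(I_\ell)=0$. Sum (3) over $I_1,\dots,I_{\ell-1}$. Each arc of the cycle occurs $n/\ell$ times on the right, which gives the formula. ∎

*Proof of Theorem 2.* Work over $\mathbb Q$ and put $z(I,J)=\dim Z(I,J)$. If $I\subseteq I'$ and $J\subseteq J'$, then $Z(I',J)$ and $Z(I,J')$ are subspaces of $Z(I,J)$ with intersection $Z(I',J')$. Hence $\beta'_z\ge0$, and Lemma 6 gives $\beta_z=0$.

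By (3), $\delta_z(I)\ge\delta_z(I^*)$. Iterating $I\mapsto I^*$ reaches a $\pi$-invariant set, so
$$\delta_z(I)\ge0\quad\text{for all }I.\tag{5}$$

Suppose all cycles of $\Gamma(I,J)$ are null-homotopic in $M$. Then $Z(I,J)\to H^1(M;\mathbb Q)$ is onto. Its kernel consists of the coboundaries of functions constant on the components of $\Gamma(I,J)$. Therefore
$$z(I,J)=f(I,J)-1+b_1(M).\tag{6}$$

By Lemma 5, (6) applies to every term of $\delta_z(\{i\})$. Thus $\delta_f(\{i\})\ge0$ for all $i$, and (4) proves part 1.

If $\Gamma'$ is a manifold gem, Lemma 5 shows that (6) applies to $(I,I)$ and $(\pi I,I)$ for all $I\ne C$. So $\delta_f(I)\ge0$. Exchanging $\Gamma$ and $\Gamma'$ gives $\delta_f(I)=0$. Summing over all $I$ of a given size shows that the two graphs have equally many residues with that many colours besides $0$. The corresponding counts for residues avoiding colour $0$ clearly agree. This proves part 2.

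For $D=3$, counting simplices gives
$$\sum_v\big(2-\chi(\operatorname{lk}v)\big)=2\chi(|\Gamma'|),$$
where $v$ runs over the vertices of the triangulation. Each link is a closed connected surface, so each term is nonnegative. Equal face numbers give $\chi(|\Gamma'|)=\chi(M)=0$. All links are then spheres, which proves part 3. ∎

## 4. Mixed residues are homology spheres

In Sections 4 and 5, $D\ge3$ and both $\Gamma$ and $\Gamma'$ are manifold gems. We will build $T$ from residues that use colours of both graphs at once.

By Lemma 5, the universal covers of $M$ and $M'$ have the same 1-skeleton. **In these two sections we work on this possibly infinite graph**, keeping the notation $\Gamma,\Gamma',S$. Proper residues of both colourings lift isomorphically, so they are finite. The lifted graph is bipartite, since its cycles are generated by bicoloured cycles.

### Koszul complexes

Let $(L_a)_{a\in A}$ be a finite family of subspaces of a vector space $U$. Put $L_B=\bigcap_{a\in B}L_a$, with $L_\emptyset=U$. The *Koszul complex* of the family has $\bigoplus_{|B|=p}L_B$ in degree $p$. Its differential is the alternating sum of the inclusions.

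The family is *distributive* if $U$ has a basis such that every $L_a$ is spanned by part of it. Such a basis is called *adapted*. The following criterion is standard [PP, Ch. 1, §7]. We recall a proof valid in infinite dimension.

**Lemma 7.** A family is distributive if and only if the Koszul complex of every subfamily is exact in positive degrees.

*Proof.* An adapted basis splits each Koszul complex into augmented chain complexes of simplices, possibly empty. This proves necessity.

Conversely, for disjoint $B,A'\subseteq A$, let $K(B;A')$ be the Koszul complex of the subspaces $L_{B+a}\subseteq L_B$, $a\in A'$. Then $K(B;A'+a)$ is the cone of $K(B+a;A')\to K(B;A')$. By induction on $|B|$, all these complexes are exact in positive degrees, and all these maps are injective on $H_0$. Thus
$$L_B\cap\sum_{a\notin B}L_a=\sum_{a\notin B}L_{B+a}.$$
Choose a complement $V_B$ to this subspace in $L_B$. Downward induction gives $L_B=\sum_{B'\supseteq B}V_{B'}$. The sum of all the $V_B$ is direct: in a nontrivial relation, a nonzero term with minimal $B$ would lie in $\sum_{a\notin B}L_a$. Bases of the $V_B$ therefore form an adapted basis. ∎

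Fix a field $\mathbb F$. Suppose $R$ is a finite $A$-residue, $U=\mathbb F^R$, and $L_a$ is the space of $\tau_a$-invariant functions. Then $L_B$ is the space of functions on the $B$-residues in $R$. So the Koszul complex is the augmented cochain complex of $|R|$, and its homology in degree $p$ is
$$\widetilde H^{\,|A|-1-p}(|R|;\mathbb F).\tag{7}$$

### Mixed colours

Now let $U$ be the space of all $\mathbb F$-valued functions on the vertices. Let $W\subseteq U$ be the space of $\tau_0$-invariant functions. For $i\in C$, let $X_i$ and $Y_i$ be the spaces of $\tau_i$-invariant functions supported on $S$ and on $S^c$, respectively. Write $X_I,Y_J$ for intersections, with $X_\emptyset=\mathbb F^S$ and $Y_\emptyset=\mathbb F^{S^c}$. Put
$$L_i=X_i\oplus Y_i,\qquad L'_i=X_i\oplus Y_{\pi^{-1}i},\qquad W(I,J)=W\cap(X_I\oplus Y_J).$$
Thus $W(I,J)$ consists of the functions constant on the components of $\Gamma(I,J)$.

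Apply (7) and Lemma 7, taking products over residues. For every $j\in C$, the following families are distributive:
$$(X_i)_{i\ne j},\qquad (Y_i)_{i\ne j},\qquad (W,\ L_i:i\ne j),\qquad (W,\ L'_i:i\ne j).\tag{8}$$

On the universal cover every 1-cocycle is a coboundary. So Lemma 6, applied to $\Gamma$ and to $\Gamma'$ respectively, gives
$$W(I,J)=W(I,I\cup J)+W(I\cup J,J),\tag{9}$$
$$W(I,I)=W(I,I\cup\pi^{-1}I)+W(I\cup\pi I,I).\tag{10}$$

Define the set of *mixed colours*
$$E=\{(i,i):i\in C\}\cup\{(\pi i,i):i\in C\}.$$
The colour $(a,b)$ acts as $\tau_a$ on $S$ and as $\tau_b$ on $S^c$. We obtain a graph $\Gamma^E$ with colours $E+0$, which contains both $\Gamma$ and $\Gamma'$ and is bipartite.

For $P\subseteq E$, let $P_1,P_2\subseteq C$ be its two projections. Call $P$
- *$\Gamma$-small* if $P_1\cup P_2\ne C$;
- *$\Gamma'$-small* if $\pi^{-1}P_1\cup P_2\ne C$.

In these cases each $(P+0)$-residue has its vertices in a proper residue of $\Gamma$ or of $\Gamma'$, respectively. In particular it is finite.

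**Proposition 8.** If $P$ is $\Gamma$-small or $\Gamma'$-small, then every $(P+0)$-residue of $\Gamma^E$ represents a space with the integral homology of $S^{|P|}$.

*Proof.* By symmetry assume $P_1\cup P_2\subseteq C_0=C\setminus\{j\}$. Each such residue represents an orientable pseudomanifold, so its top reduced homology is $\mathbb Z$. By (7), it suffices to show over every field that the Koszul complex of
$$\big(W,\ X_a\oplus Y_b:(a,b)\in P\big)\tag{11}$$
is exact in positive degrees.

*Step 1: a filtration.* For $I\subseteq C_0$, put
$$\bar X_I=X_I\Big/\sum_{l\in C_0\setminus I}X_{I+l},$$
and define $\bar Y_I$ in the same way. Let $\bar W_I$ be the image of $W(I,I)$ in $\bar X_I\oplus\bar Y_I$.

Filter $U$ by the subspaces $F_m=\sum_{I\subseteq C_0,\,|I|=m}L_I$. Adapted bases for (8) show that, for $A,B\subseteq C_0$,
$$\operatorname{gr}(X_A\oplus Y_B)=\bigoplus_{I\supseteq A}\bar X_I\oplus\bigoplus_{I\supseteq B}\bar Y_I,\qquad \operatorname{gr}W=\bigoplus_I\bar W_I.\tag{12}$$

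*Step 2: lifting.* Put $I^-=(I\cup\pi^{-1}I)\cap C_0$ and $I^+=(I\cup\pi I)\cap C_0$. We claim:

- **(a)** If $I^-\ne I$, each element of $\bar W_I\cap\bar X_I$ lifts to $W(I,I^-)$.
- **(b)** If $I^+\ne I$, each element of $\bar W_I\cap\bar Y_I$ lifts to $W(I^+,I)$.
- **(c)** If both $I^-\ne I$ and $I^+\ne I$, then $\bar W_I=(\bar W_I\cap\bar X_I)\oplus(\bar W_I\cap\bar Y_I)$.

By (10), any $w\in W(I,I)$ is a sum $w^-+w^+$ with $w^-\in W(I,I\cup\pi^{-1}I)$ and $w^+\in W(I\cup\pi I,I)$. If $I^-\ne I$, the class of $w^-$ lies in $\bar X_I$. If $I^+\ne I$, the class of $w^+$ lies in $\bar Y_I$. This proves all three claims when both inequalities hold.

Next we prove (b) when $I^+\ne I$ and $I^-=I$. The set $I$ is not $\pi$-invariant, so
$$I\cup\pi^{-1}I=I+j,\qquad I^+=\pi(I+j)=I+s$$
for some $s\in C_0\setminus I$. Let $w\in W(I,I)$ have class in $\bar Y_I$. After subtracting $w^+$, we may assume $w\in W(I,I+j)$.

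The $S$-part of $w$ lies in $\sum_{l\in C_0\setminus I}X_{I+l}$. Its $S^c$-part lies in $Y_{I+j}=Y_{\pi^{-1}(I+s)}$. Hence $w\in\sum_{l\in C_0\setminus I}L'_{I+l}$. Distributivity of the last family in (8) gives
$$w=\sum_{l\in C_0\setminus I}w_l,\qquad w_l\in W\cap L'_{I+l}.$$
Here $w_s\in W(I+s,I+j)\subseteq W(I^+,I)$.

For $l\ne s$, both $l$ and $\pi^{-1}l$ belong to $C_0\setminus I$, and $w_l\in L'_l\subseteq L_l+L_{\pi^{-1}l}$. Therefore
$$w-w_s\in L_I\cap\sum_{l\in C_0\setminus I}L_l=\sum_{l\in C_0\setminus I}L_{I+l}.$$
So $w_s$ has the same class as $w$, which proves (b). The remaining case of (a) follows by exchanging $S$ with $S^c$ and $\pi$ with $\pi^{-1}$.

*Step 3: passing to the graded complex.* Let $A,B$ be the projections of a subset of $P$. We claim that
$$\operatorname{gr}W(A,B)=\operatorname{gr}W\cap\operatorname{gr}(X_A\oplus Y_B).\tag{13}$$
The inclusion $\subseteq$ is automatic. For the converse, consider the $I$-component in (12).

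- If $A,B\subseteq I$, use $W(I,I)\subseteq W(A,B)$.
- If $A\subseteq I$ and $B\not\subseteq I$, the definition of $E$ gives $B\subseteq I^-$. So $I^-\ne I$ and $W(I,I^-)\subseteq W(A,B)$, and (a) applies.
- If $B\subseteq I$ and $A\not\subseteq I$, use (b) in the same way.
- If neither set lies in $I$, the component is zero.

By (12) and (13), the associated graded of the Koszul complex of (11) is a direct sum over $I$ of Koszul complexes in $\bar X_I\oplus\bar Y_I$. Apart from zero and the whole space, the subspaces that occur are $\bar W_I$, possibly $\bar X_I$ (only if $I^-\ne I$), and possibly $\bar Y_I$ (only if $I^+\ne I$).

Any two subspaces form a distributive family. If all three occur, they are distributive by (c). So the graded complex is exact in positive degrees. The filtration is finite, so the original complex is too. ∎

## 5. Proof of Theorem 3

Consider pairs $(A,R)$, where $R$ is the vertex set of an $A$-residue of $\Gamma^E$. Order them by inclusion in both coordinates. We identify each poset with its order complex.

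Let $\mathcal P$ consist of the pairs for which either $0\notin A$, or $A=P+0$ with $P$ $\Gamma$-small. Define $\mathcal P'$ using $\Gamma'$-small sets, and let $\mathcal T=\mathcal P\cap\mathcal P'$. The deck group acts freely on all three. Let $T$ be the quotient of $\mathcal T$, which is a finite complex.

**Step 1: identifying $\mathcal P$ and $\mathcal P'$.** Given $(A,R)\in\mathcal P$, put $P=A\setminus\{0\}$ and $K=P_1\cup P_2$. Enlarge $P$ to $E\cap(K\times K)$, and enlarge $R$ to the corresponding residue. This is an order-preserving closure operator, so it gives a deformation retraction onto its image.

The image is isomorphic to the poset of proper residues of $\Gamma$. Hence $\mathcal P\simeq\widetilde M$, equivariantly. By symmetry $\mathcal P'\simeq\widetilde M'$.

**Step 2: $\mathcal T$ is simply connected.** Since $D\ge3$, each one-element subset of $E$ is small in both senses. Thus $\mathcal T$ contains the graph $\Gamma^E$ with all its bicoloured cycles filled in.

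This 2-complex contains the 2-skeleton of $\widetilde M$, and every additional edge forms a filled bigon with an edge of $\Gamma$. It is therefore simply connected. The rest of $\mathcal T$ is obtained by attaching cones over connected subcomplexes.

**Step 3: the relative chain complex.** The elements of $\mathcal P'\setminus\mathcal T$ are the pairs $(P+0,R)$ with $P$ $\Gamma'$-small and $P_1\cup P_2=C$. Add them in order of increasing $|P|$. Each addition attaches a cone over $|R|$, which has the homology of $S^{|P|}$ by Proposition 8.

As for cellular homology, it follows that
$$H_{p+1}(\mathcal P',\mathcal T;\mathbb Z)=H_p(\mathcal C),$$
where $\mathcal C_p$ is free on these pairs with $|P|=p$.

Orient the cones using the bipartition of $\Gamma^E$ and a fixed order of the colours. The boundary of $(P+0,R)$ is then the alternating sum, over $e\in P$, of the sums of all $((P\setminus e)+0)$-residues in $R$. Terms for which $P\setminus e$ is $\Gamma$-small lie in $\mathcal T$ and are omitted, as are the faces without colour $0$.

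For nonempty $G\subseteq C$, put
$$I_0=C\setminus\pi G,\qquad J_0=C\setminus G.$$
Let $\mathcal C^G$ be the subcomplex spanned by the generators with $P\subseteq I_0\times J_0$. Then
$$\mathcal C=\sum_{g\in C}\mathcal C^{\{g\}},\qquad \mathcal C^G=\bigcap_{g\in G}\mathcal C^{\{g\}}.$$

**Step 4: a vanishing statement.** We show that
$$H_p(\mathcal C^G)=0\quad\text{for }p<D-|G|,\tag{14}$$
and that $\mathcal C^G$ is acyclic if $\pi$ has odd order.

The complex $\mathcal C^G$ is a direct sum of finitely generated free complexes, one for each component of $\Gamma(I_0,J_0)$. It suffices to prove the vanishing after tensoring each summand with an arbitrary field and taking their product. The result is the complex
$$\bigoplus_PW(P_1,P_2),\qquad P\subseteq E\cap(I_0\times J_0),\quad P_1\cup P_2=C,\tag{15}$$
graded by $|P|$, with signed inclusions as differential.

Since $P_1\cup P_2=C$, equation (9) gives short exact sequences, natural in $P$:
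$$0\to W(I_0,J_0)\to W(P_1,J_0)\oplus W(I_0,P_2)\to W(P_1,P_2)\to0 .$$
By the long exact sequence, it is enough to prove the vanishing for complexes with the index set of (15) whose coefficients depend only on $P_1$, or only on $P_2$. The two cases are symmetric, so we treat the first.

Filter by $|P_1|$. The graded complex is a direct sum over $I\subseteq I_0$ of complexes with constant coefficients, indexed by the families
$$\mathcal F_I=\{P\subseteq E\cap(I_0\times J_0):\ P_1=I,\ P_2\supseteq C\setminus I\}.$$
Assume $\mathcal F_I\neq\emptyset$. There are two cases.

*Case 1: some $m\notin I$ has $\pi m\notin G$.* Every $P\in\mathcal F_I$ has $m\in P_2$ and $(m,m)\notin P$, so it contains $(\pi m,m)$. Thus $\pi m\in I$. The colour $e=(\pi m,\pi m)$ lies in $I_0\times J_0$ and differs from $(\pi m,m)$. Adding or deleting $e$ preserves $\mathcal F_I$. The summand is therefore the cone of an isomorphism, and is acyclic.

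*Case 2: $\pi(C\setminus I)\subseteq G$.* Since $C\setminus I\supseteq\pi G$, comparing sizes gives $I=I_0$ and $\pi^2G=G$. Every $P\in\mathcal F_I$ then has $|P|\ge|I_0|=D-|G|$.

This proves (14). If $\pi$ has odd order, $\pi^2G=G$ implies $\pi G=G$. Then $I_0\cup J_0\ne C$, which contradicts $\mathcal F_I\ne\emptyset$. So only Case 1 occurs, and $\mathcal C^G$ is acyclic.

**Step 5: conclusion.** Consider the Mayer–Vietoris resolution
$$\cdots\to\bigoplus_{|G|=2}\mathcal C^G\to\bigoplus_{|G|=1}\mathcal C^G\to\mathcal C\to0 .$$
In its spectral sequence, $H_p(\mathcal C^G)$ has total degree $p+|G|-1$. By (14), $H_p(\mathcal C)=0$ for $p<D-1$. Hence
$$H_q(\mathcal P',\mathcal T;\mathbb Z)=0\quad\text{for }q\le D-1.$$
Both spaces are simply connected, so the relative Hurewicz theorem shows that $T\to M'$ is $(D-1)$-connected. By symmetry so is $T\to M$.

If $\pi$ has odd order, all the relative homology vanishes. Both maps are then homotopy equivalences, which proves part 3.

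In general, the two maps identify $\pi_k$ and $H_k$ for $k\le D-2$. The orientation characters $w$ of $M$ and $M'$ agree, since each records the parity of the length of a closed walk in the graph. By Poincaré duality,
$$H_{D-1}(M)\cong H^1(M;\mathbb Z^w),\qquad H_D(M)\cong H^0(M;\mathbb Z^w).$$
These groups depend only on $(\pi_1,w)$. This proves part 1.

The once-punctured manifolds are homotopy equivalent to finite $(D-1)$-complexes with the same Postnikov $(D-2)$-stage. By Whitehead's theorem [Wh], two such complexes become homotopy equivalent after wedging each with finitely many $(D-1)$-spheres. The two numbers of spheres agree because the Euler characteristics do. Each further puncture adds one such sphere, which proves part 2. ∎

## 6. Proof of Theorem 4

Sufficiency follows from Example 11 below, or from taking $S=\emptyset$ when $M\cong M'$. For necessity, let $D=3$ and let $\Gamma,\Gamma'$ be finite manifold gems. We may assume $\pi\ne\mathrm{id}$.

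### Gluing polyhedra

Inserting a two-vertex $C$-residue into a $0$-edge is a dipole move, which preserves the manifold [FGG]. Do this on every $0$-edge whose ends lie on the same side of the partition $(S,S^c)$, and assign the new residue to the other side. This commutes with partial duality. We may therefore assume that every $0$-edge joins $S$ to $S^c$.

Let $\Omega$ be the set of $0$-edges. Colour $i$ of $\Gamma$ defines two involutions of $\Omega$: $t_i$ through the ends in $S$, and $t_{i'}$ through the ends in $S^c$.

Let $Q$ be a polyhedral 3-ball whose faces have distinct labels from $\{1,2,3,1',2',3'\}$. Define
$$N(Q)=(\Omega\times Q)\big/\big((x,q)\sim(t_vx,q)\text{ for }q\text{ in the face }v\big).$$
The same construction applied to a polygon associates a closed surface to each cyclic word of distinct labels. Call the word *spherical* if all components of this surface are spheres. The vertex links of $N(Q)$ are the components of the surfaces given by the words around the vertices of $Q$.

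The two tetrahedra at the ends of a $0$-edge form a bipyramid. Thus $M=N(Q)$ for the bipyramid with upper faces $1,2,3$ and lower faces $1',2',3'$, in which $i$ is adjacent to $i'$. For $M'$, the face $\pi i$ is adjacent to $i'$ instead. So the following words are spherical, for $i\ne j$:
$$(1,2,3),\quad(1',2',3'),\quad(i,j,j',i'),\quad(\pi i,\pi j,j',i').$$

**Lemma 9.** Suppose $(a,b,c,d)$ is spherical.

1. Any three of its letters form a spherical word.
2. If $Q$ is the tetrahedron with faces $a,b,c,d$, then $N(Q)$ is a disjoint union of 3-spheres.
3. Stretching a vertex of $Q$ with word $(a,b,c,d)$ into an edge between the faces $a$ and $c$ does not change $N(Q)$ up to homeomorphism.

*Proof.* Consider an edge between faces $a,c$ whose ends have words $(a,b,c)$ and $(a,c,d)$. Cut out a small neighbourhood of it along a quadrilateral with word $(a,b,c,d)$.

In $N(Q)$, the copies of this neighbourhood form cones over the components of the surfaces of $(a,b,c)$ and $(a,c,d)$, joined by 1-handles. There is one handle for each $\langle t_a,t_c\rangle$-orbit. The boundary is the surface of $(a,b,c,d)$, which consists of spheres. Hence all the coned surfaces are spheres, and the handles join them in the pattern of a forest. The copies therefore form a disjoint union of balls.

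This proves part 1, after rotating the word. It also proves part 3, because the neighbourhoods of the unstretched vertex form balls with the same boundary. Finally, the tetrahedron is the union of two such edge neighbourhoods, which proves part 2. ∎

### The decomposition

Let $A_i=N(Q)$ for the tetrahedron $\{i,1',2',3'\}$, and let $B_j=N(Q)$ for the tetrahedron $\{1,2,3,j'\}$.

Choose $i$ with $j=\pi i\ne i$, and let $k$ be the third colour. In the bipyramid for $M$, stretch the three equatorial vertices into edges between the pairs of faces $(i,k')$, $(i,j')$ and $(k,j')$. By Lemma 9(3), the resulting polyhedron still gives $M$.

Cut it along two disjoint triangles with words $(i,j',k')$ and $(i,k,j')$. The three pieces are the tetrahedra
$$\{i,1',2',3'\},\qquad\{i,k,j',k'\},\qquad\{1,2,3,j'\},$$
with the corresponding corners truncated.

The middle set consists of the letters of the spherical word $(\pi j,\pi k,k',j')$. By Lemma 9, both triangles give unions of 2-spheres, and the middle tetrahedron gives a union of 3-spheres. Consequently $A_i$ and $B_{\pi i}$ are closed manifolds, possibly disconnected. Moreover, $M$ is obtained from them and some 3-spheres by removing balls and gluing the boundary spheres in pairs. Such gluings form connected sums and add summands that are $S^2$-bundles over $S^1$.

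For a closed 3-manifold $N$, let $[N]$ be the multiset of irreducible summands, other than $S^3$, of all its components. Summands are taken up to unoriented homeomorphism. This is well defined by uniqueness of prime decomposition [He, Ch. 3].

We have proved the first equation below, for every $i$ moved by $\pi$. The same argument applied to the bipyramid for $M'$ gives the second:
$$[M]=[A_i]+[B_{\pi i}],\qquad [M']=[A_{\pi i}]+[B_{\pi^{-1}i}].\tag{16}$$

If $\pi$ is a 3-cycle, replace $i$ by $\pi^{-1}i$ in the second equation. Since $\pi^{-2}=\pi$, both manifolds are built from the same pieces $A_i$ and $B_{\pi i}$.

If $\pi$ is a transposition, say $(12)$, add the equations for $i=1,2$:
$$2[M]=[A_1]+[A_2]+[B_1]+[B_2]=2[M'].$$

In both cases $[M]=[M']$. By Lemma 5 the groups $H_1(\,\cdot\,;\mathbb Z/2)$ agree, so the numbers of $S^2$-bundle summands also agree.

The manifolds are both orientable or both non-orientable, since their gems have the same underlying graph. In the orientable case they can now differ only in the orientations of some summands, as required. A non-orientable closed 3-manifold is determined by its unoriented irreducible summands and its number of $S^2$-bundle summands [He, Ch. 3]. So in that case $M\cong M'$.

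Finally, let $\pi$ be a 3-cycle and let $M$ be orientable. The bipartition gives a sign on $\Omega$ that every $t_v$ reverses. An orientation of $Q$ therefore orients $N(Q)$. The orientations induced on $A_i$ and $B_{\pi i}$ are determined by the cyclic orders of $1',2',3'$ and of $1,2,3$ at the two apices. Since $\pi$ is even, the two bipyramids can be oriented so that both cyclic orders agree. The oriented summands then agree, and $M\cong M'$. ∎

## 7. Examples

Let $D\ge3$.

**Example 10 (manifolds are not preserved).** Let $\Gamma$ be the cube graph on $\{0,1\}^{D+1}$, where $\tau_a$ changes coordinate $a$. It represents the boundary of the cross-polytope, which is $S^D$. Take $S=\{x:x_0=0\}$ and any $\pi\ne\mathrm{id}$. Choose distinct colours $i,j$ moved by $\pi$.

In $\Gamma'$, the $\{i,j\}$-cycles have length 4, while the $\{0,i\}$- and $\{0,j\}$-cycles have length 8. A $\{0,i,j\}$-residue with $v$ vertices therefore represents a surface of Euler characteristic
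$$v\left(1-\tfrac32+\tfrac14+\tfrac18+\tfrac18\right)=0.$$
The residue is bipartite, so this surface is a torus. It is the link of a simplex of codimension three. Hence $|\Gamma'|$ is not even a homology manifold.

**Example 11 (reversing a summand).** Let $\Gamma_1,\Gamma_2$ be gems of oriented $D$-manifolds $M_1,M_2$. Insert a two-vertex $C$-residue $\{x_r,y_r\}$ into a $0$-edge of $\Gamma_r$, for $r=1,2$. Delete $y_1,y_2$ and join the hanging edges by colour. This is the standard graph connected sum [FGG]: it removes one simplex from each manifold and identifies the two boundaries. Call the result $\Gamma$, and let $S$ be the original vertex set of $\Gamma_2$.

The graph $\Gamma^{S,\pi}$ arises from the same construction after permuting the colours of all of $\Gamma_2$. The two boundary identifications thus differ by the corresponding permutation of the vertices of the removed simplex. If $\pi$ is an odd permutation, one graph represents $M_1\#M_2$ and the other represents $M_1\#\overline{M_2}$.

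For instance, $\mathbb{CP}^2\#\mathbb{CP}^2$ and $\mathbb{CP}^2\#\overline{\mathbb{CP}^2}$ are partial duals. Their intersection forms are definite and indefinite, respectively. So partial duality between manifolds preserves all homology groups, but it can change the cohomology ring.
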